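\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{maincopy}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cartprod}{\mathbin{\Box}}
\newcommand{\C}{\vec{\mathsf C}}

\begin{document}

\title[An explicit pair of arc-disjoint hamiltonian paths]{An explicit pair of arc-disjoint hamiltonian paths \\ in the Cartesian product of two directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Darijani, Miraftab, and Morris that the Cartesian product of two directed cycles (of length at least two) has two arc-disjoint hamiltonian paths. Earlier proofs depend on the description of hamiltonian paths by primitive lattice points that is due to Curran and Witte. Instead, we write down a colouring of the arcs with two colours, and check directly that each colour contains a hamiltonian path.
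\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\C_n$ denote the directed cycle of length~$n$. The Cartesian product $\C_m \cartprod \C_n$ always has a hamiltonian path, although it need not have a hamiltonian cycle. A question raised by J.\,A.\,Gallian in 1985 is whether it has room for two hamiltonian paths with no arc in common. This was settled by I.\,Darijani, B.\,Miraftab, and D.\,W.\,Morris \cite[Thm.~4.4]{DMM}, and the purpose of this paper is to give a simpler proof of their result:

\begin{maincopy}
For all $m,n \ge 2$, the digraph $\C_m \cartprod \C_n$ contains two arc-disjoint hamiltonian paths.
\end{maincopy}

The construction is quickly described. Take $m \le n$, and colour the horizontal arcs red and the vertical arcs blue. Then interchange the colours of the two out-arcs at each vertex of a certain set~$S$, which runs along a diagonal. Because of the shape of~$S$, it is enough to show that each colour has a vertex that lies on every infinite walk of that colour. For red, this follows from the pigeonhole principle. For blue, it comes down to the fact that $m-1$ and $\gcd(m-1,M)$ generate the same subgroup of~$\Z_M$.

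Section~\ref{review} discusses earlier work and identifies the ideas that are taken from it. (The proof does not use any of the results quoted there.) Section~\ref{prelim} makes three elementary observations about red and blue walks. Section~\ref{construction} defines~$S$ and proves the theorem.

\section{Brief review of related results} \label{review}

The pairs $(m,n)$ for which $\C_m \cartprod \C_n$ has a hamiltonian cycle are known from the work of Rankin~\cite{Rankin} and of Trotter and Erd\H{o}s~\cite{TE}. Keating~\cite{Keating} determined when there are two arc-disjoint hamiltonian cycles. The study of hamiltonian paths rests on Housman's extension of Rankin's ``arc-forcing'' argument~\cite{Housman}, and on a theorem of Curran and Witte \cite[Thm.~7.1]{CW} that parametrizes these paths by the primitive lattice points in a triangle.

The proof of Theorem~\ref{main} in~\cite{DMM} starts from both of these results. It uses two estimates on lattice points to find hamiltonian paths $P$ and~$P'$, such that the number of vertical arcs of~$P$ is within~$1$ of the number of horizontal arcs of~$P'$. It then shows that such paths can be replaced with arc-disjoint ones.

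Park~\cite{Park1} extended the theorem to every Cayley digraph on a finite abelian group with two distinct nonzero generators, and also to products of three directed cycles. In~\cite{Park2}, he treated all finite groups with distinct nontrivial generators $a$ and~$b$, such that $\langle ba^{-1} \rangle$ is normal. Both papers use the lattice parametrization (the second one reproves it), together with further inequalities on the number of lattice points in a sector. These results are more general than Theorem~\ref{main}, and we do not reprove them.

\begin{remark}
Three ideas in our proof come from this earlier work.
\begin{enumerate}
\item Interchanging the generators along whole diagonals, and along one segment of a diagonal, is the pattern found by Rankin and Housman (see \cite[Lem.~3.9]{DMM}). Looking for the second path in the complement of the first is the strategy of \cite[\S4]{DMM}.
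\item Letting one of the paths have between roughly $n$ and $2n$ vertical arcs is the choice made in \cite[Prop.~3.26 and Thm.~4.4]{DMM}, following~\cite{CW}. Lemma~\ref{red} is an elementary substitute for that proposition.
\item It is a standard device to join the $d$~cycles of a rotation by modifying it at consecutive points; see \cite[Lem.~3.1]{Park2}, for example. We use this at the end of the proof of Proposition~\ref{blue}.
\end{enumerate}
The new ingredient is the choice of~$S$ in Notation~\ref{SDefn}. It makes the blue walks follow a single rotation of a cyclic group, apart from a few deflections, so no lattice points need to be counted.
\end{remark}

\section{Preliminaries on red and blue walks} \label{prelim}

\begin{notation}
Fix integers $2 \le m \le n$, and let $a = (1,0)$ and $b = (0,1)$ in $G = \Z_m \times \Z_n$. The digraph $\C_m \cartprod \C_n$ has vertex set~$G$, and has arcs from each vertex~$v$ to $v + a$ and to $v + b$. The $n$~cosets of $\langle a \rangle$ are the \emph{rows}, and the $m$~cosets of $\langle b \rangle$ are the \emph{columns}. We think of $v + b$ as being one step \emph{above}~$v$.
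\end{notation}

\begin{definition}
Each subset~$S$ of~$G$ determines a colouring of the arcs:
\begin{itemize}
\item if $v \notin S$, then the arc from~$v$ to $v + a$ is red, and the arc from~$v$ to $v + b$ is blue;
\item if $v \in S$, then the arc from~$v$ to $v + a$ is blue, and the arc from~$v$ to $v + b$ is red.
\end{itemize}
Every vertex has one out-arc of each colour, so it is the start of a unique infinite \emph{red walk} and a unique infinite \emph{blue walk}. A \emph{red root} is a vertex that is on every red walk, and a \emph{blue root} is a vertex that is on every blue walk.
\end{definition}

\begin{lem} \label{walk}
Suppose there is a red root, and every vertex, except perhaps~$\iota$, has a red in-arc. Then the first $mn$ vertices of the red walk from~$\iota$ form a hamiltonian path. The same is true for blue.
\end{lem}

\begin{proof}
Let $f(v)$ be the red out-neighbour of~$v$, and let $U$ be the set of vertices that are not on the red walk from~$\iota$. Each element of~$U$ has a red in-neighbour, which must also be in~$U$. Thus $U \subseteq f(U)$, and, since $U$ is finite, $f(U) = U$. So a red walk that starts in~$U$ stays in~$U$. The root is not in~$U$, so $U$ must be empty. Hence the walk from~$\iota$ visits every vertex. It finds no new vertices after its first repetition, so its first $mn$ vertices are distinct.
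\end{proof}

We say that $S$ is \emph{diagonal} if it is the union of a (possibly empty) arithmetic progression with common difference $b - a$ and a (possibly empty) collection of cosets of $\langle b - a \rangle$.

\begin{cor} \label{criterion}
If $S$ is diagonal, and there are both a red root and a blue root, then there are a red hamiltonian path and a blue hamiltonian path.
\end{cor}

\begin{proof}
If $v$ has no red in-arc, then $v - a \in S$ and $v - b \notin S$, so $v - a$ must be the first term of the progression. If $v$ has no blue in-arc, then $v - b \in S$ and $v - a \notin S$, so $v - b$ must be the last term. Therefore Lemma~\ref{walk} applies to both colours.
\end{proof}

\begin{lem} \label{red}
If $S$ meets every row, and $|S| < 2n$, then there is a red root.
\end{lem}

\begin{proof}
Some row contains exactly one element~$z$ of~$S$. A red walk follows a row until it meets~$S$, and then steps up to the next row. So it enters and leaves every row, and it can leave the row of~$z$ only from~$z$.
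\end{proof}

\section{Cartesian product of two directed cycles} \label{construction}

We now choose~$S$. An example is shown in Figure~\ref{example}.

\begin{notation} \label{SDefn}
Let
\[ q = \lceil n/m \rceil, \qquad M = qm, \qquad c = \max(1, M - n), \qquad d = \gcd(m - 1, M) . \]
Then $M - m < n \le M$ and $1 \le c, d < m$. Also, $d \mid q$, because $d$ is relatively prime to~$m$. For $j \in \Z$, let $u_j = j(b - a) = (-j, j)$, and note that
\[ u_j + a = u_{j-1} + b . \]
Finally, let $S = D \cup E$, where
\[ D = \{\, u_j \mid 0 \le j < M \,\} \quad \text{and} \quad E = \{\, u_i - cb \mid M - d < i < M \,\} . \]
\end{notation}

\begin{figure}[ht]
\[
\begin{array}{|cccc|}
\hline
u_8 & * & \cdot & \cdot \\
\cdot & u_7 & * & \cdot \\
\cdot & \cdot & u_6 & \cdot \\
\cdot & \cdot & \cdot & u_5 \\
u_4 & \cdot & \cdot & \cdot \\
\cdot & u_3 & \cdot & \cdot \\
\cdot & u_{11} & u_2 & \cdot \\
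\cdot & \cdot & u_{10} & u_1 \\
u_0 & \cdot & \cdot & u_9 \\
\hline
\multicolumn{4}{c}{\text{the set $S$}}
\end{array}
\qquad\quad
\begin{array}{|rrrr|}
\hline
28 & 4 & 26 & 27 \\
2 & 3 & 25 & 1 \\
22 & 23 & 24 & 21 \\
17 & 18 & 19 & 20 \\
16 & 13 & 14 & 15 \\
36 & 12 & 34 & 35 \\
10 & 11 & 33 & 9 \\
30 & 31 & 32 & 8 \\
29 & 5 & 6 & 7 \\
\hline
\multicolumn{4}{c}{\text{the red path}}
\end{array}
\qquad\quad
\begin{array}{|rrrr|}
\hline
22 & 23 & 24 & 8 \\
21 & 35 & 36 & 7 \\
20 & 34 & 5 & 6 \\
19 & 33 & 4 & 18 \\
31 & 32 & 3 & 17 \\
30 & 1 & 2 & 16 \\
29 & 13 & 14 & 15 \\
28 & 12 & 26 & 27 \\
10 & 11 & 25 & 9 \\
\hline
\multicolumn{4}{c}{\text{the blue path}}
\end{array}
\]
\caption{The case $(m,n) = (4,9)$, where $M = 12$ and $c = d = 3$. The elements of~$E$ are marked~$*$. The numbers give the order in which each path visits the vertices.}
\label{example}
\end{figure}

\begin{lem} \label{shape}
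The set~$S$ is diagonal, it meets every row, and $|S| < 2n$.
\end{lem}

\begin{proof}
If $m \mid n$, then $D = \langle b - a \rangle$, and $E$ is a progression with difference $b - a$. If $m \nmid n$, then $u_i - cb = u_i - Mb = u_{i - M}$, so $S = \{\, u_j \mid -d < j < M \,\}$. In either case, $S$ is diagonal. It meets every row because $M \ge n$.

Since $|S| < M + d$, it remains to show $d \le 2n - M$. If $q = 1$, then $d = 1$ and $M = n$, so this is clear. If $q \ge 2$, then, since $n \ge (q-1)m + 1$, we have
\[ 2n - M \ge (q - 2)m + 2 \ge q \ge d . \qedhere \]
\end{proof}

\begin{prop} \label{blue}
The vertex~$u_0$ is a blue root.
\end{prop}

\begin{proof}
A blue walk climbs a column until it meets~$S$, and then steps to the next column. So we begin by locating $S$ in the columns.

For $0 \le j < m$, the elements of~$D$ in the column of~$u_j$ are $u_j, u_{j+m}, \ldots, u_{j + M - m}$. Each is $m$~steps above the one before it, and $M - m < n$, so they are distinct and occur in this cyclic order. Hence, for $0 \le j < M$, the next element of~$D$ above~$u_j$ is $u_{j + m}$, with the subscript reduced modulo~$M$.

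If $E$ is nonempty, then $q \ge d \ge 2$, so $M - d > M - m \ge m$. In this case, for $M - d \le i < M$, the element of~$D$ that precedes~$u_i$ in its column is $u_{i - m}$, which is $m$~steps below it, and $u_i - cb$ lies strictly between the two. Thus, $E$ consists of one vertex in the gap below~$u_i$, for each $i > M - d$. A blue walk that arrives at this vertex is \emph{deflected}: it steps to
\[ u_i - cb + a = u_{i-1} - (c - 1)b , \]
which is above $u_{i-1} - cb$, and therefore it climbs to~$u_{i-1}$ without meeting any other element of~$S$.

It follows that every blue walk visits~$D$. Suppose the walk is at~$u_j$, with $0 < j < M$. It steps to $u_{j-1} + b$, and climbs toward~$u_i$, where
\[ i \equiv j + (m - 1) \pmod{M} \quad \text{and} \quad 0 \le i < M . \]
So the next element of~$D$ that it visits is
\[ \begin{cases}
u_i & \text{if $i \le M - d$ \ (no deflection)}, \\
u_{i-1} & \text{if $i > M - d$ \ (deflection)}.
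\end{cases} \]

Write $j \equiv r \pmod{d}$, with $0 \le r < d$. Since $d = \gcd(m-1, M)$, repeatedly adding $m - 1$ to~$j$ in~$\Z_M$ runs through precisely the elements that are congruent to~$r$ modulo~$d$. If $r = 0$, then none of these causes a deflection, so the walk reaches~$u_0$. If $r > 0$, then none of them is~$0$, and exactly one of them, $M - d + r$, causes a deflection. So the walk reaches $u_{M - d + r - 1}$, whose subscript is congruent to $r - 1$ modulo~$d$. By induction on~$r$, it reaches~$u_0$.
\end{proof}

\begin{thm}[Darijani-Miraftab-Morris {\cite[Thm.~4.4]{DMM}}] \label{main}
For all $m,n \ge 2$, the digraph $\C_m \cartprod \C_n$ contains two arc-disjoint hamiltonian paths.
\end{thm}

\begin{proof}
By symmetry, we may take $m \le n$. Colour the arcs by using the set~$S$ of Notation~\ref{SDefn}. Lemmas \ref{shape} and~\ref{red} show that $S$ is diagonal and that there is a red root. Proposition~\ref{blue} gives a blue root. By Corollary~\ref{criterion}, there are a red hamiltonian path and a blue hamiltonian path, and no arc has both colours.
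\end{proof}

\begin{remark}
The proof also says where the paths start. If $m \nmid n$, then the red path starts at $u_{1-d} + a$ and the blue path starts at $u_{M-1} + b$. If $m \mid n$ and $d > 1$, then they start at $u_{-d}$ and~$u_{-1}$, respectively. If $m \mid n$ and $d = 1$, then each colour is a hamiltonian cycle, so they may start anywhere.
\end{remark}

\end{document}
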